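\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title{Pluripolarity of finely holomorphic curves by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PSH}{PSH}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Edigarian, El Marzguioui
and Wiegerinck that a finely holomorphic curve is pluripolar and lies
in the pluripolar hull of the image of any non-polar set. The proof
starts from the definition of fine holomorphy and uses only linear
algebra and classical potential theory. It also applies to maps of
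several variables.
\end{abstract}

\maketitle

\section{Introduction}

A set in $\CC^n$ is \emph{pluripolar} if it lies, locally, in the
$-\infty$ set of a plurisubharmonic function that is not identically
$-\infty$. A plurisubharmonic function that is $-\infty$ on such a set
may be forced to be $-\infty$ on a larger one, the pluripolar hull.
Edlund and J\"oricke \cite{EJ} discovered that fine analytic
continuation is one cause of this. Edigarian, El Marzguioui and
Wiegerinck then obtained the following general result.

\begin{theorem}[\cite{EEW}, Theorem 1.2]\label{main}
Let $U\subseteq\CC$ be finely open, let $n\ge2$, and let $f:U\to\CC^n$
be finely holomorphic. Then $f(U)$ is pluripolar. If $U$ is a fine
domain and $E\subset U$ is not polar, then $f(U)$ lies in the
pluripolar hull of $f(E)$.
\end{theorem}

The condition $n\ge 2$, and the connectedness of $U$ in the second
assertion, are tacit in the statement in \cite{EEW}. Both are
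necessary, as the identity map and locally constant maps show.

The proof in \cite{EEW} rests on Fuglede's theories of finely
subharmonic and finely holomorphic functions \cite{Fu72,Fu81}. It
reduces images to graphs by the fine inverse function theorem,
represents $f$ locally as a Cauchy transform, splits this transform,
and applies Josefson's theorem \cite{Jo} several times. A shorter
treatment of graphs, valid in several variables, is due to El
Marzguioui and Wiegerinck \cite[Section 4]{EW}; see also
\cite[Proposition 2.16]{EFW}. They apply to $\log|w-f(z)|$ their
theorem that finely pluripolar sets are pluripolar. That theorem
depends on the theory of finely plurisubharmonic functions and on the
Bedford--Taylor theorem on negligible sets \cite{BT}, and the passage
from graphs to images remains a separate step.

We prove Theorem \ref{main} without any of these results. We do not
use the local connectedness or the quasi-Lindel\"of property of the
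fine topology either. Beyond basic properties of (pluri)subharmonic
functions, we quote only the Brelot--Cartan convergence theorem in the
plane.

The idea is to write down the required function. We replace $f$ by a
holomorphic approximant $g_d$, and count dimensions to find a
polynomial $P_d$, of degree at most $d$ in each variable, such that
$P_d\circ g_d$ has a zero of order at least $d^2$ at a given point.
One integration by parts shows that
$$
h=\sum_{d=2,4,8,\dots}d^{-2}\log|P_d|
$$
is $-\infty$ on the image of a set of positive area. An envelope
argument spreads this to the whole curve, and gives the assertion
about hulls at the same time.

Several ingredients are borrowed. Auxiliary polynomials with a zero of
high order come from transcendence theory; see \cite{CP} for
polynomials along graphs of entire functions. Eroshkin \cite{Er} used
auxiliary polynomials to prove pluripolarity of certain Gevrey
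manifolds. Summing logarithms of polynomials is a standard device,
applied to a particular finely holomorphic graph in
\cite[Lemma 5.1]{Wi}. The conclusion of Lemma \ref{spread} is known
from \cite[Lemma 3.1]{EEW} and \cite[Theorem 12.9]{Fu72}. Our direct
proof of it adapts the gluing and regularization in
\cite[Theorems 3.1 and 4.1]{EW}, where the gluing is credited to
\cite{Fu72}. The new point is Proposition \ref{count}: the dimension
count works on a fine neighborhood, with no information on the rate of
approximation or on the domains of the approximants.

Section 2 contains the definitions and two elementary lemmas. Theorem
\ref{main} is proved in Section 3. Section 4 extends it to several
variables, and Section 5 contains two remarks.

\section{Preliminaries}

\subsection{Pluripolar hulls and polynomials}
Let $\Omega\subseteq\CC^n$ be open. The \emph{pluripolar hull}
$X^*_\Omega$ of a pluripolar set $X\subset\Omega$ is the intersection
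of the sets $\{h=-\infty\}$ over all $h\in\PSH(\Omega)$ with
$h|_X=-\infty$. Theorem \ref{main} refers to $\Omega=\CC^n$.

Let $\sigma$ be the normalized Haar measure on the torus
$|w_1|=\dots=|w_n|=1$, and put
$$
L(w)=\sum_{j=1}^n\log(1+|w_j|),\qquad
\cH=\Big\{h\in\PSH(\CC^n):\ h\le L,\ \int h\,d\sigma=0\Big\}.
$$
No member of $\cH$ is identically $-\infty$. The first part of the
next lemma is a form of Mahler's inequality \cite{Ma}.

\begin{lemma}\label{class}
1) If $P\not\equiv0$ is a polynomial of degree at most $d$ in each
variable, $d\ge1$, then $d^{-1}\log|cP|\in\cH$ for some constant $c>0$.\\
2) If $h_1,h_2,\ldots\in\cH$, then $\sum_{k\ge1}2^{-k}h_k\in\cH$.
\end{lemma}

\begin{proof}
1) For $w,\alpha\in\CC$ we have
$|w-\alpha|\le(1+|w|)\max(1,|\alpha|)$, and $\log\max(1,|\alpha|)$ is
the mean of $\log|\cdot-\alpha|$ on the unit circle. For $n=1$,
factoring $P$ therefore gives
$$
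\log|P|\le d\cdot L+\int\log|P|\,d\sigma .
$$
Applying this to each variable in turn gives the same inequality for
all $n$. In particular the integral is finite, and we choose $c$ to
make it zero.

2) On a ball where $L\le M$, the partial sums of $\sum2^{-k}(h_k-M)$
decrease. So $\sum 2^{-k}h_k$ is plurisubharmonic or identically
$-\infty$. It is at most $L$, and its integral is $0$ by monotone
convergence.
\end{proof}

\subsection{The fine topology}
The \emph{fine topology} on $\CC$ is generated by the Euclidean open
sets and the sets $\{u>c\}$, with $u$ subharmonic on $\CC$ and $c$
real. Subharmonic functions are thus finely continuous. A \emph{fine
domain} is a finely open, finely connected set. Topological terms
without the word ``fine'' are Euclidean, and $\lambda$ denotes area.
Recall that polar sets have area zero.

Our cut-off functions are taken from the class
$$
\cC=\{\chi:\CC\to[0,1]\ :\ \chi+|z|^2\text{ is subharmonic}\}.
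$$
Its members are finely continuous. The class is invariant under
translations, and closed under uniform limits and decreasing limits.
The next lemma is a variant of the usual description of fine
neighborhoods, cf.\ \cite[Chapter 7]{AG}.

\begin{lemma}\label{bump}
If $V$ is a fine neighborhood of $a$, there is a $\chi\in\cC$ with
$\chi(a)>0$ whose support is a compact subset of $V$. This support has
positive area. In particular, a non-empty finely open set is not polar.
\end{lemma}

\begin{proof}
Let $a=0$. Then $V$ contains a set
$\{|z|<r,\ u_1>-1,\dots,u_p>-1\}$, with $u_i$ subharmonic and
$u_i(0)=0$. Take $r<1$ so small that every $u_i<1/(2p)$ on the disc
$D=\{|z|<r\}$. Then $u=\frac12+\sum u_i$ satisfies $u<1$ on $D$ and
$u<0$ on $D\setminus V$. Put
$$
\chi=\max(r^2u/4-|z|^2,\,0)\ \text{ on }D,\qquad \chi=0\ \text{ off }D.
$$
This function vanishes off the compact set
$\{|z|\le r/2,\ u\ge0\}\subset V$, belongs to $\cC$, and is positive
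at $0$. If its support had area zero, the subharmonic functions
$\chi+|z|^2$ and $|z|^2$ would agree almost everywhere, hence also at
$0$.
\end{proof}

We will use the following classical theorem; see
\cite[Theorem 5.7.1]{AG} or \cite[Theorem 3.4.2]{Ra}.

\begin{theorem}[Brelot and Cartan]\label{BC}
Let $s$ be the pointwise supremum of a non-empty family of subharmonic
functions on $\CC$, and suppose that $s$ is locally bounded above.
Then its upper semicontinuous regularization $s^*$ is subharmonic, and
$\{s<s^*\}$ is polar.
\end{theorem}

\subsection{Finely holomorphic maps}
We use the same notion as \cite{EEW}.

\begin{definition}\label{fh}
A map $f:U\to\CC^n$ on a finely open set $U$ is \emph{finely
holomorphic} if each point of $U$ has a compact fine neighborhood
$K\subset U$ on which $f$ is a uniform limit of maps holomorphic near
$K$.
\end{definition}

It makes no difference to require this of each coordinate separately,
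since the neighborhoods can be intersected. By Lemma \ref{bump}, for
each $a\in U$ there is a $\chi\in\cC$ with $\chi(a)>0$ and with compact
support $K\subset U\cap\{|z-a|<1\}$, such that $f$ is a uniform limit
on $K$ of maps holomorphic near $K$. We call $(\chi,K)$ a
\emph{cut-off for $f$ at $a$}. Lemma \ref{bump} also shows that the
restriction of $f$ to a finely open subset is finely holomorphic.

\section{Finely holomorphic curves are pluripolar}

In this section $f:U\to\CC^n$ is finely holomorphic on a non-empty
finely open set $U\subseteq\CC$. For $h$ plurisubharmonic on an open
set containing $f(U)$, we write
$$
Z(h)=\{z\in U:\ h(f(z))=-\infty\},
$$
and we denote the fine interior of this set by $Z'(h)$.

\begin{lemma}\label{spread}
The set $U\setminus Z'(h)$ is finely open, and $Z(h)\setminus Z'(h)$
is polar.
\end{lemma}

\begin{proof}
Write $Z=Z(h)$ and $Z'=Z'(h)$, and let
$$
v=\sup\{\psi\in\cC:\ \psi=0\text{ on }Z\}.
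$$
Theorem \ref{BC}, applied to $v+|z|^2$, shows that $v^*\in\cC$ and
that $Z\cap\{v^*>0\}$ is polar. So it suffices to prove that
$Z'=U\cap\{v^*=0\}$. The set $Z'\cap\{v^*>0\}$ is finely open and
polar, hence empty. This gives one inclusion.

Conversely, let $a\in U$ with $v^*(a)=0$, and let $(\chi,K)$ be a
cut-off for $f$ at $a$. On a neighborhood of the compact set $f(K)$,
choose continuous plurisubharmonic functions $h_j$ decreasing to $h$.
After shrinking the neighborhood and subtracting one constant from $h$
and all $h_j$, we have $h_1<0$. For $t>0$ put
$$
\psi_t=\max(\chi+t\,h\circ f,\,0)\ \text{ on }K,\qquad
\psi_t=0\ \text{ off }K.
$$
We claim that $\psi_t\in\cC$. If $g$ is holomorphic near $K$ and close
to $f$ on $K$, then $h_j\circ g$ is subharmonic and negative on an
open set $G\supset K$. The function $\max(\chi+t\,h_j\circ g,0)$
vanishes on $G\setminus K$, and its sum with $|z|^2$ is subharmonic on
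$G$. Its extension by zero therefore belongs to $\cC$. Letting first
$g\to f$ uniformly on $K$, and then $j\to\infty$, proves the claim.

Since $\psi_t=0$ on $Z$, we have $\psi_t\le v^*$. Off $Z$ we have
$\psi_t\to\chi$ as $t\to0$, so $\chi\le v^*$ there. Thus the finely
open set $\{v^*<\chi\}$ lies in $Z$. It contains $a$, so $a\in Z'$.
\end{proof}

\begin{proposition}\label{count}
If $n\ge2$, there is an $h\in\cH$ such that $Z(h)$ contains a Borel
set of positive area.
\end{proposition}

\begin{proof}
We may assume that $0\in U$. Let $(\chi,K)$ be a cut-off for $f$ at
$0$, and fix $M$ with $L\circ f<M$ on $K$. Throughout the proof, $d$
runs through $2,4,8,\dots$.

For fixed $d$, the polynomials $P$ with $d^{-1}\log|P|\le L$ are
locally uniformly bounded, hence equicontinuous on compact sets. So
there is a map $g_d$, holomorphic near $K$, such that $L\circ g_d<M$
and
\begin{equation}\label{approx}
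|P\circ f-P\circ g_d|\le e^{-d^2}\quad\text{on }K,\text{ for all such }P.
\end{equation}
The polynomials of degree at most $d$ in each variable form a space of
dimension $(d+1)^n>d^2$. It therefore contains a $P_d\not\equiv0$ for
which the first $d^2$ Taylor coefficients of $P_d\circ g_d$ at $0$
vanish. By Lemma \ref{class} we may assume that
$d^{-1}\log|P_d|\in\cH$, and then
$$
h=\sum_d d^{-2}\log|P_d|\in\cH .
$$

Consider, near $K$, the subharmonic function
$$
\varphi_d=\max\big(d^{-2}\log|P_d\circ g_d|-M/d,\ \log|z|\big).
$$
It satisfies $\log|z|\le\varphi_d\le0$. Since $(P_d\circ g_d)/z^{d^2}$
is holomorphic, $\varphi_d$ is the sum of $\log|z|$ and a subharmonic
function. Hence $\Delta\varphi_d\ge2\pi\delta_0$.

Let $\chi_\eps\ge 0$ be the standard radial mollification of $\chi$.
It is supported in the closed $\eps$-neighborhood $K_\eps$ of $K$.
Because $\chi+|z|^2$ is subharmonic, $\Delta\chi_\eps\ge-4$, and
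$\chi_\eps(0)\to\chi(0)$ as $\eps\to0$. For fixed $d$ and small $\eps$
we get
$$
2\pi\chi_\eps(0)\le\int\chi_\eps\,\Delta\varphi_d
=\int_{K_\eps}\varphi_d\,\Delta\chi_\eps\,d\lambda
\le4\int_{K_\eps}|\varphi_d|\,d\lambda .
$$
Letting $\eps\to0$ gives
\begin{equation}\label{mass}
\int_K|\varphi_d|\,d\lambda\ge\frac{\pi}{2}\chi(0)>0
\quad\text{for every }d.
\end{equation}

Now let $z\in K\setminus Z(h)$. The series for $h(f(z))$ has a finite
sum, so $d^{-2}\log|P_d(f(z))|\to0$. In particular
$|P_d(f(z))|\ge e^{-d^2/2}$ for large $d$, and \eqref{approx} gives
$P_d(g_d(z))/P_d(f(z))\to1$. Therefore $\varphi_d(z)\to0$. The
functions $|\varphi_d|$ are dominated on $K$ by the integrable function
$\log(1/|z|)$. If the Borel set $K\cap Z(h)$ had area zero, dominated
convergence would contradict \eqref{mass}.
\end{proof}

We can now prove Theorem \ref{main}, in a slightly more precise form.

\begin{theorem}\label{precise}
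Let $n\ge2$.\\
1) Some $h\in\cH$ equals $-\infty$ on $f(U)$.\\
2) If $U_0$ is a fine component of $U$ and $E\subset U_0$ is not
polar, then $f(U_0)\subset f(E)^*_\Omega$ for every open set
$\Omega\supset f(U)$.
\end{theorem}

\begin{proof}
We begin with 2). Let $h\in\PSH(\Omega)$ equal $-\infty$ on $f(E)$, so
that $E\subset Z(h)$. By Lemma \ref{spread}, the set $Z'(h)$ meets
$E$, and it is both finely open and finely closed in $U$. Hence it
contains $U_0$.

If $U$ is a fine domain, this argument proves 1) with the function of
Proposition \ref{count}. In general, Proposition \ref{count} and Lemma
\ref{spread}, applied to restrictions of $f$, show the following:
every non-empty finely open subset of $U$ contains a non-empty finely
open set $V$ such that some member of $\cH$ is $-\infty$ on $f(V)$.
Choose a maximal pairwise disjoint family of such sets $V$. Each
contains a compact set of positive area, so the family is countable.
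List it as $V_1,V_2,\dots$, with repetitions if it is finite, and take
$h_k\in\cH$ with $V_k\subset Z(h_k)$. Then $h=\sum2^{-k}h_k\in\cH$.
The set $U\setminus Z'(h)$ is finely open and meets no $V_k$. By
maximality it is empty.
\end{proof}

\section{Finely holomorphic maps of several variables}

The \emph{pluri-fine topology} on $\CC^m$ is defined as in Section
2.2, with plurisubharmonic functions in place of subharmonic ones.
Definition \ref{fh} makes sense in this topology, and gives the maps
called strongly $\mathcal F$-holomorphic in \cite{EFW}. Since we used
no inverse function theorem, our proof applies to them as well. For
graphs, the next result is \cite[Corollary 4.4 and Theorem 4.5]{EW}.

\begin{theorem}\label{several}
Let $U\subseteq\CC^m$ be pluri-finely open, let $n>m$, and let
$f:U\to\CC^n$ be finely holomorphic. Then $f(U)$ is pluripolar. If $U$
is a pluri-fine domain and $E\subset U$ is not pluripolar, then
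$f(U)\subset f(E)^*_{\CC^n}$.
\end{theorem}

\begin{proof}
Replace ``subharmonic'', ``polar'' and ``area'' by
``plurisubharmonic'', ``pluripolar'' and ``volume''. Theorem \ref{BC}
then holds on $\CC^m$ by \cite[Theorem 7.1]{BT}. The proofs of Lemmas
\ref{bump} and \ref{spread} and of Theorem \ref{precise} are
unchanged, so only Proposition \ref{count} needs attention.

For $k\ge1$ put $d=2^{mk}$ and $N=2^{(m+1)k}$. Choose $g_d$ as before,
with $e^{-N}$ on the right of \eqref{approx}. Vanishing to order at
least $N$ at $0\in\CC^m$ imposes at most $N^m=d^{m+1}<(d+1)^n$ linear
conditions. So we can choose $P_d$ such that $P_d\circ g_d$ vanishes
to this order and $d^{-1}\log|P_d|\in\cH$. As $d/N=2^{-k}$, we have
$h=\sum_kN^{-1}\log|P_d|\in\cH$. Put
$$
\varphi_d=\max\big(N^{-1}\log|P_d\circ g_d|-2^{-k}M,\ \log|z|\big).
$$
Restrict $\chi$ and $\varphi_d$ to any complex line $\ell$ through
$0$. The rest of the proof of Proposition \ref{count}, with $N$ for
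$d^2$ and $K\cap\ell$ for $K$, shows that $K\cap Z(h)\cap\ell$ has
positive area. By integration over all $\ell$, the Borel set
$K\cap Z(h)$ has positive volume.
\end{proof}

\section{Concluding remarks}

The full strength of Theorem \ref{BC} is needed only for the assertion
about hulls. To prove that $f(U)$ is pluripolar, it is enough to know
Lemma \ref{spread} with ``of measure zero'' in place of ``polar''. This
requires only the elementary form of Theorem \ref{BC}, in which
$s=s^*$ almost everywhere. For the same reason, the first assertion of
Theorem \ref{several} does not depend on \cite{BT}.

A wider class of maps, defined by restriction to complex lines, is
also studied in \cite{EFW}. For $m=1$ the two classes coincide. For
$m>1$ our argument needs uniform approximation on a pluri-fine
neighborhood, and we make no claim about the wider class.

\end{document}
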